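\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Open{{\mathcal O}}
\newcommand\Lat{{\mathcal L}}
\newcommand{\interior}[1]{\mathrm{int}({#1})}
\newcommand\Rp{\mathbb{R}_+}
\newcommand\creal{\overline{\mathbb{R}}_+}
\newcommand\upc{\mathop{\uparrow}}
\newcommand\eqdef{\mathrel{\buildrel \text{def}\over=}}
\newcommand\diff{\smallsetminus}
\newcommand\Val{\mathbf V}
\newcommand\wk{\mathrm{w}}
\newcommand\pw{\mathrm{p}}

\begin{document}

\title{A Short Proof that Probabilistic Powerdomains Preserve Quasi-Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Goubault-Larrecq proved that the continuous valuations on a locally
  finitary compact space form a locally finitary compact sober space.
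  In particular, the probabilistic powerdomain of a quasi-continuous
  domain is quasi-continuous, and its Scott and weak topologies
  coincide.  We give a short, elementary proof of the full theorem.
  The original argument rests on the minimax theorem, on Choquet
  integration and on Heckmann's sobrification theorem.  We replace all
  three by one induction on a finite set of points.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Probabilistic choice is modeled in domain theory by the probabilistic
powerdomain $\Val X$, whose points are the continuous valuations on
$X$, and one would like to know which properties $\Val X$ inherits
from $X$.  Jones showed that being a continuous dcpo is one of them
\cite{Jones}, and Kirch showed that the Scott and weak topologies
coincide in that case \cite[Satz~8.6]{Kirch}.  For quasi-continuous
dcpos, the first results assumed coherence \cite{GL:qrb,GLJ,LK}.
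Goubault-Larrecq removed that assumption \cite[Theorem~5.1]{GL:qcont},
answering a question of Lyu and Kou \cite{LK}.  We know of no other
proof of his theorem; the recent progress on the Jung--Tix problem
\cite{CKL,XSZ} concerns FS-domains.

The difficulty is to build a finitary compact neighborhood of a
valuation $\nu$ inside a given open set.  The proof in \cite{GL:qcont}
first reduces to the case where $\nu$ is simple, using Heckmann's
description of the sobrification of the space of simple valuations
\cite[Theorem~5.5]{Heckmann} and the Skula topology.  It then builds
nested neighborhoods of the atoms of $\nu$, and from them a capacity.
Choquet integration, von Neumann's minimax theorem and a compactness
argument turn that capacity into simple valuations, whose coefficients
are finally rounded.

We keep the rounding, and the device of shrinking $\nu$ by a factor
$a<1$.  The other steps are replaced by Lemma~\ref{lemma:sandwich},
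which produces the required simple valuations directly.  Its proof
removes the points of a finite set one by one, and gives each point a
weight equal to the shortfall caused by its removal.  The lemma is a
variant, for valuations, of Frank's discrete sandwich theorem
\cite{Frank82}, and the style of argument is familiar from the theory
of submodular functions \cite{Frank11} and from the one-step extension
in the Hahn--Banach theorem.  We prove it from scratch.  A sandwich
theorem of a different kind, due to Keimel and concerning topological
cones, was used in the coherent case in \cite{GL:qrb}.

Section~\ref{sec:prelim} fixes notation and states the standard facts
that we use, and Section~\ref{sec:pc} recalls an observation of
Heckmann's.  Section~\ref{sec:super} contains two lemmas on
supermodular maps, from which the theorem follows in
Section~\ref{sec:main}.  Section~\ref{sec:prob} deals with probability
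valuations.

\section{Preliminaries}
\label{sec:prelim}

Our terminology is that of \cite{GL:book}.  Let $X$ be a topological
space, not necessarily $T_0$, and let $\Open X$ be its lattice of open
sets.  We write $\upc A$ for the upward closure of $A$ in the
specialization preordering, so that every open set containing $A$
contains $\upc A$.  The space $X$ is \emph{locally finitary compact}
if, whenever $x \in U \in \Open X$, there is a finite set
$F \subseteq U$ such that $x \in \interior{\upc F}$.

By a \emph{lattice of open sets} we mean a family
$\Lat \subseteq \Open X$ that contains $\emptyset$ and is closed under
binary unions and intersections.  A map
$p \colon \Lat \to {]{-\infty}, \infty]}$ is \emph{strict} if
$p(\emptyset)=0$, and \emph{supermodular} if
\[
  p(U) + p(V) \leq p(U \cup V) + p(U \cap V)
\]
for all $U, V \in \Lat$.  It is \emph{modular} if equality always
holds.

Let $\creal \eqdef [0,\infty]$.  A \emph{valuation} is a monotonic,
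strict, modular map $\nu \colon \Open X \to \creal$.  It is
\emph{continuous} if it sends directed unions to suprema.  The
continuous valuations, ordered pointwise, form a dcpo $\Val X$.  Those
with $\nu(X) \leq 1$ form $\Val_{\leq 1} X$, and those with $\nu(X)=1$
form $\Val_1 X$.  On each of these sets $\Val_\ast X$, the \emph{weak
  topology} is generated by the sets
\[
  [U > r]_\ast \eqdef \{\nu \in \Val_\ast X \mid \nu(U) > r\},
  \qquad U \in \Open X,\ 0 < r < \infty.
\]
The resulting space is written $\Val_{\ast,\wk} X$.  Its
specialization ordering is the pointwise ordering.

We take two facts from the literature, both of which are also used in
\cite{GL:qcont}.  Neither plays a role in the proof of local finitary
compactness.
\begin{itemize}
\item[(A)] The quasi-continuous dcpos, with their Scott topologies,
  are the same thing as the locally finitary compact sober spaces,
  with their specialization orderings \cite[Exercise~8.3.39]{GL:book}.
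\item[(B)] The space $\Val_\wk X$ is sober, whatever $X$ is
  \cite[Proposition~5.1]{Heckmann}.
\end{itemize}
We also recall that sobriety passes to closed subspaces and to
retracts.

\section{Simple and point-continuous valuations}
\label{sec:pc}

For $z \in X$, let $\delta_z(U)$ be $1$ if $z \in U$ and $0$
otherwise.  A \emph{simple valuation} is a finite sum
$\sum_{z \in Z} c_z \delta_z$ with coefficients $c_z \in \Rp$.

A valuation $\nu$ is \emph{point-continuous} \cite{Heckmann} if,
whenever $\nu(U) > r$, there is a finite set $F \subseteq U$ such that
$\nu(O) > r$ for every open set $O \supseteq F$.  Such a valuation is
continuous, because a finite subset of a directed union lies in one of
its members.  The point-continuous elements of $\Val_{\ast,\wk} X$
form a subspace $\Val_{\ast,\pw} X$.  The next lemma is due to Heckmann
\cite[Theorem~4.1]{Heckmann}.

\begin{lemma}
  \label{lemma:inner}
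  Let $X$ be locally finitary compact, $\nu \in \Val X$ and
  $U \in \Open X$.  If $\nu(U) > r$, then $\nu(\interior{\upc F}) > r$
  for some finite $F \subseteq U$.  In particular, $\nu$ is
  point-continuous.
\end{lemma}
\begin{proof}
  The sets $\interior{\upc F}$, with $F \subseteq U$ finite, form a
  directed family whose union is $U$.  This gives the first claim.
  The second follows, since every open set containing $F$ contains
  $\interior{\upc F}$.
\end{proof}

\section{Supermodular maps}
\label{sec:super}

In this section $X$ is an arbitrary space.  The maps in the first
lemma are not required to be monotonic, and this is what lets the
induction go through.

\begin{lemma}
  \label{lemma:sandwich}
  Let $\Lat$ be a lattice of open sets, $Z$ a finite subset of $X$,
  and $M \in \Rp$.  Let $p \colon \Lat \to {]{-\infty}, M]}$ be strict
  and supermodular, and let
  $\mu \colon \Open X \to {]{-\infty}, \infty]}$ be strict and
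  modular.  Assume that, for all $U \in \Lat$ and $O \in \Open X$,
  \begin{equation}
    \label{eq:H}
    U \cap Z \subseteq O \quad\text{implies}\quad p(U) \leq \mu(O).
  \end{equation}
  Then there is a simple valuation
  $\sigma = \sum_{z \in Z} c_z \delta_z$, with every $c_z$ in $[0,M]$,
  such that $p \leq \sigma$ on $\Lat$ and $\sigma \leq \mu$ on
  $\Open X$.
\end{lemma}
\begin{proof}
  Taking $U = \emptyset$ in (\ref{eq:H}) shows that $\mu \geq 0$.  We
  argue by induction on $|Z|$.  If $Z$ is empty, then taking
  $O = \emptyset$ shows that $p \leq 0$, so $\sigma \eqdef 0$ will do.

  Otherwise, pick $z \in Z$ and let $Y \eqdef Z \diff \{z\}$.  Call a
  pair $(U,O) \in \Lat \times \Open X$ \emph{admissible} if
  $U \cap Y \subseteq O$, and let
  \[
    c \eqdef \sup \{p(U) - \mu(O) \mid (U,O) \text{ admissible}\}.
  \]
  We have $c \leq M$ because $\mu \geq 0$, and $c \geq 0$ because
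  $(\emptyset,\emptyset)$ is admissible.  We claim that every
  admissible pair $(U,O)$ satisfies
  \begin{equation}
    \label{eq:step}
    p(U) - c\,\delta_z(U) \leq \mu(O) - c\,\delta_z(O).
  \end{equation}
  We may assume that $\mu(O) < \infty$.  There are three cases.
  \begin{itemize}
  \item If $z \in U \diff O$, then (\ref{eq:step}) holds by the
    definition of $c$.
  \item If $z$ is in both $U$ and $O$, or in neither, then
    $U \cap Z \subseteq O$, and (\ref{eq:step}) follows from
    (\ref{eq:H}).
  \item If $z \in O \diff U$, consider any admissible pair $(U',O')$.
    Then $(U \cup U') \cap Z \subseteq O \cup O'$, since $z \in O$,
    and $(U \cap U') \cap Z \subseteq O \cap O'$, since $z \notin U$.
    Using (\ref{eq:H}) twice,
    \begin{align*}
      p(U) + p(U') &\leq p(U \cup U') + p(U \cap U') \\
                   &\leq \mu(O \cup O') + \mu(O \cap O')
                     = \mu(O) + \mu(O').
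    \end{align*}
    Hence $p(U') - \mu(O') \leq \mu(O) - p(U)$.  Taking the supremum
    over $(U',O')$ gives $c \leq \mu(O) - p(U)$, which is
    (\ref{eq:step}).
  \end{itemize}
  Since $\delta_z$ is strict and modular, (\ref{eq:step}) shows that
  $Y$, $p - c\,\delta_z$ and $\mu - c\,\delta_z$ satisfy the
  assumptions of the lemma, with the same $M$.  The induction
  hypothesis yields a simple valuation $\sigma'$ for them, and we let
  $\sigma \eqdef \sigma' + c\,\delta_z$.
\end{proof}

The second lemma supplies the map $p$.  For a bounded valuation $\nu$
one can simply take $p \eqdef a\nu$ with $a$ slightly less than $1$;
the rest of the proof only takes care of infinite values.

\begin{lemma}
  \label{lemma:p}
  Let $\Lat$ be a finite lattice of open sets, and let $\nu$ be a
  valuation such that $\nu(U_i) > r_i$, where $U_i \in \Lat$ and
  $r_i \in \Rp$, $1 \leq i \leq n$.  There is a strict supermodular
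  map $p \colon \Lat \to \Rp$ such that $p(U_i) > r_i$ for every $i$,
  and $p(U) < \nu(U)$ whenever $p(U) > 0$.
\end{lemma}
\begin{proof}
  Pick $a \in {]0,1[}$ such that $a\nu(U_i) > r_i$ for every $i$, and
  a real number $K$ larger than every $r_i$ and than every finite
  value of $\nu$ on $\Lat$.  Let $k(U)$ be the number of elements of
  $\Lat$ included in $U$, and define
  \[
    p(U) \eqdef
    \begin{cases}
      a\nu(U) & \text{if } \nu(U) < \infty, \\
      2^{k(U)} K & \text{otherwise.}
    \end{cases}
  \]
  In both cases $p(U) \leq 2^{k(U)} K$.  Only supermodularity needs
  checking.  The inequality for $U$ and $V$ is trivial if one of them
  contains the other, and follows from the modularity of $\nu$ if
  $\nu(U \cup V) < \infty$.  In the remaining case $k(U)$ and $k(V)$
  are both less than $k(U \cup V)$, so
  $p(U) + p(V) \leq 2^{k(U \cup V)} K = p(U \cup V)$.
\end{proof}

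\section{The main theorem}
\label{sec:main}

We can now prove Theorem~5.1 of \cite{GL:qcont}.  By (A), it covers
all quasi-continuous dcpos $X$.

\begin{theorem}[Goubault-Larrecq]
  \label{thm:main}
  Let $X$ be a locally finitary compact space, and let $\ast$ be
  nothing or ``$\leq 1$''.  Then
  $\Val_{\ast,\wk} X = \Val_{\ast,\pw} X$, and this space is compact,
  sober and locally finitary compact.  Consequently, $\Val_\ast X$ is
  a quasi-continuous dcpo whose Scott topology is the weak topology.

  Moreover, that topology has a base consisting of the sets
  $\interior{\upc E}$, with $E$ a finite non-empty set of simple
  valuations in $\Val_\ast X$.
\end{theorem}
\begin{proof}
  The equality comes from Lemma~\ref{lemma:inner}.  The space is
  compact because it has a least element, the zero valuation.  It is
  sober by (B), since $\Val_{\leq 1} X$ is the complement of the open
  set $[X > 1]$ in $\Val_\wk X$.

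  Let $\mathcal U$ be an open subset of $\Val_{\ast,\wk} X$ and
  $\nu \in \mathcal U$.  We will construct an open set $\mathcal V$
  and a finite set $E$ of simple valuations such that
  \[
    \nu \in \mathcal V \subseteq \upc E \subseteq \mathcal U.
  \]
  Such an $E$ is necessarily non-empty, so this and (A) will prove all
  the remaining claims.

  \emph{The set $\mathcal V$.}  Choose a basic open set with
  $\nu \in \bigcap_{i=1}^n [U_i > r_i]_\ast \subseteq \mathcal U$.
  Let $\Lat$ be the finite lattice of open sets generated by
  $U_1, \ldots, U_n$, and let $p$ be given by Lemma~\ref{lemma:p}.
  For each $U \in \Lat$ with $p(U) > 0$, Lemma~\ref{lemma:inner}
  provides a finite set $F_U \subseteq U$ such that
  $\nu(\interior{\upc F_U}) > p(U)$.  With $U$ ranging over those
  elements of $\Lat$, let
  \[
    Z \eqdef \bigcup_U F_U, \qquad
    \mathcal V \eqdef \bigcap_U \, [\interior{\upc F_U} > p(U)]_\ast.
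  \]
  Then $Z$ is finite and $\mathcal V$ is an open neighborhood of
  $\nu$.

  \emph{The set $E$.}  Let $M$ be the largest value of $p$, and pick
  $\epsilon > 0$ such that $p(U_i) - \epsilon |Z| > r_i$ for every
  $i$.  Let $E$ consist of those elements of $\mathcal U$ that can be
  written as $\sum_{z \in Z} b_z \delta_z$, where each $b_z$ is an
  integer multiple of $\epsilon$ in $[0,M]$.  The set $E$ is finite,
  and $\upc E \subseteq \mathcal U$ because $\mathcal U$ is open.

  \emph{The inclusion $\mathcal V \subseteq \upc E$.}  Let
  $\mu \in \mathcal V$.  We check (\ref{eq:H}), which is trivial when
  $p(U)=0$.  If $p(U) > 0$ and $U \cap Z \subseteq O$, then
  $F_U \subseteq O$, hence $\interior{\upc F_U} \subseteq O$, and
  therefore $p(U) < \mu(O)$.

  Lemma~\ref{lemma:sandwich} now gives us
  $\sigma = \sum_{z \in Z} c_z \delta_z \leq \mu$, with coefficients
  in $[0,M]$, such that $p \leq \sigma$ on $\Lat$.  Round each $c_z$
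  down to an integer multiple of $\epsilon$, and call the resulting
  simple valuation $\tau$.  We have $\tau \leq \sigma \leq \mu$, so
  $\tau$ is in $\Val_\ast X$.  For every $i$,
  \[
    \tau(U_i) \geq \sigma(U_i) - \epsilon |Z|
    \geq p(U_i) - \epsilon |Z| > r_i,
  \]
  so $\tau$ is in $\mathcal U$.  Hence $\tau \in E$, and
  $\mu \in \upc E$.
\end{proof}

The approximation result that \cite[Lemma~3.2]{GL:qcont} derives from
Heckmann's sobrification theorem comes out as a by-product.  Let $X$
be any space, and let $\nu \in \bigcap_{i=1}^n [U_i > r_i]$ be
point-continuous.  Define $\Lat$ and $p$ as above, and obtain the sets
$F_U$ from the definition of point-continuity.  Then (\ref{eq:H})
holds with $\mu \eqdef \nu$, so there is a simple valuation below
$\nu$ in $\bigcap_{i=1}^n [U_i > r_i]$.

\section{Probability valuations}
\label{sec:prob}

For completeness, we also derive Corollary~6.2 of \cite{GL:qcont}.  As
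in that paper, we follow Edalat \cite{Edalat} and put any missing mass
on a least point.

\begin{corollary}
  Let $X$ be a locally finitary compact space with a least element
  $\bot$ in its specialization preordering.  Then $\Val_{1,\wk} X$ is
  compact, sober and locally finitary compact, so $\Val_1 X$ is a
  quasi-continuous dcpo whose Scott topology is the weak topology.
  That topology has a base consisting of the sets $\interior{\upc E}$,
  with $E$ a finite non-empty set of simple probability valuations.
\end{corollary}
\begin{proof}
  For $\mu \in \Val_{\leq 1} X$, let
  $\rho(\mu) \eqdef \mu + (1 - \mu(X))\,\delta_\bot$.  The only open
  set that contains $\bot$ is $X$, so $\rho(\mu)$ agrees with $\mu$ on
  all other open sets, and gives $X$ the value $1$.  Hence $\rho$ is a
  continuous retraction of $\Val_{\leq 1,\wk} X$ onto
  $\Val_{1,\wk} X$, and the latter is compact and sober.

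  Let $\mathcal U$ be an open neighborhood of $\nu$ in
  $\Val_{1,\wk} X$.  The proof of Theorem~\ref{thm:main} gives a
  finite set $E \subseteq \rho^{-1}(\mathcal U)$ of simple valuations
  such that $\upc E$ is a neighborhood of $\nu$ in
  $\Val_{\leq 1,\wk} X$.  If a probability valuation $\mu$ is above
  $\tau \in E$, then $\mu = \rho(\mu) \geq \rho(\tau)$.  Therefore the
  image $\rho[E]$ is a finite set of simple valuations in
  $\mathcal U$, and its upward closure is a neighborhood of $\nu$ in
  $\Val_{1,\wk} X$.  We conclude by (A).
\end{proof}

\begin{thebibliography}{99}

\bibitem{CKL}
Y.~Chen, H.~Kou, and Z.~Lyu.
Finite-valuation approximable structures: a solution to the Jung--Tix
problem of probabilistic powerdomains.
arXiv:2608.03073, 2026.

\bibitem{Edalat}
A.~Edalat.
Domain theory and integration.
\emph{Theoretical Computer Science}, 151:163--193, 1995.

\bibitem{Frank82}
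A.~Frank.
An algorithm for submodular functions on graphs.
\emph{Annals of Discrete Mathematics}, 16:97--120, 1982.

\bibitem{Frank11}
A.~Frank.
\emph{Connections in Combinatorial Optimization}.
Oxford University Press, 2011.

\bibitem{GL:qrb}
J.~Goubault-Larrecq.
QRB-domains and the probabilistic powerdomain.
\emph{Logical Methods in Computer Science}, 8(1:14), 2012.

\bibitem{GL:book}
J.~Goubault-Larrecq.
\emph{Non-Hausdorff Topology and Domain Theory}, volume~22 of New
Mathematical Monographs.
Cambridge University Press, 2013.

\bibitem{GL:qcont}
J.~Goubault-Larrecq.
Probabilistic powerdomains and quasi-continuous domains.
\emph{Topology Proceedings}, 60:1--16, 2022.
Statement numbers refer to arXiv:2007.04189.

\bibitem{GLJ}
J.~Goubault-Larrecq and A.~Jung.
QRB, QFS, and the probabilistic powerdomain.
\emph{Electronic Notes in Theoretical Computer Science},
308:167--182, 2014.

\bibitem{Heckmann}
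R.~Heckmann.
Spaces of valuations.
In \emph{Papers on General Topology and Applications}, volume~806 of
Annals of the New York Academy of Sciences, pages 174--200, 1996.

\bibitem{Jones}
C.~Jones.
\emph{Probabilistic Non-Determinism}.
PhD thesis, University of Edinburgh, 1990.

\bibitem{Kirch}
O.~Kirch.
\emph{Bereiche und Bewertungen}.
Master's thesis, Technische Hochschule Darmstadt, 1993.

\bibitem{LK}
Z.~Lyu and H.~Kou.
The probabilistic powerdomain from a topological viewpoint.
\emph{Topology and its Applications}, 237:26--36, 2018.

\bibitem{XSZ}
X.~Xi, C.~Shen, and D.~Zhao.
Probabilistic powerdomains of pointed FS-domains are FS-domains.
arXiv:2610.25051, 2026.

\end{thebibliography}

\end{document}
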